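\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathsf M}

\begin{document}

\title{Ghost-free localization of gravity on a brane\\ in Minkowski space of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a massless graviton can be bound to a three-brane in flat space with $n$ infinite extra dimensions. A position-dependent graviton mass, proposed for $n=1$ by El-Menoufi and Sorbo, is never sufficient: every profile that supports a zero mode has excitations of negative energy. Positivity requires a one-derivative mixing term, whose coefficient is fixed by the wave function $u$ of the zero mode. We give a generally covariant two-derivative action that generates this term and has Minkowski space as an exact solution. If $u^{-2/(n+2)}$ obeys a uniform convexity condition, we prove for every $n$ that the spectrum has no ghosts or tachyons, that the graviton is the only massless field, and that all other masses exceed an explicit bound. Brane matter then obeys linearized general relativity up to exponentially small corrections.
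\end{abstract}

\maketitle

\section{Introduction}

A field can be confined to a brane by a mass that varies in the transverse directions. The prototype is the fermion zero mode on a domain wall~\cite{RS83}. The familiar mechanisms for gravity are of a different kind. The Randall-Sundrum model~\cite{RS} uses the curvature of the bulk. The Dvali-Gabadadze-Porrati model~\cite{DGP} uses a kinetic term on the brane, and its graviton is only metastable.

El-Menoufi and Sorbo~\cite{EMS} proposed to treat the graviton like the other fields. They added a Fierz-Pauli term with mass $m^2(w)$ to linearized gravity in five-dimensional Minkowski space, and tuned the profile to obtain a normalizable zero mode followed by a gap. They argued that no ghost appears, although $m^2$ must be negative somewhere. They also found a massless vector with vanishing kinetic term. The fate of this vector, the protection of the zero mode by a symmetry, and the nonlinear theory were left open. Related massless modes had been found in a slice of anti-de Sitter space~\cite{GPP}, and were later found on de Sitter branes~\cite{KS}.

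In this paper we allow any number $n$ of flat extra dimensions $y^a$, and we obtain two results.

The first is a necessary condition. Add to the linearized Einstein action arbitrary terms with fewer derivatives, and arbitrary scalar fields. If the energy is non-negative and there is a massless graviton with wave function $u(y)$, then the Lagrangian must contain the term $(\partial_a\ln u)\,h_{\nu a}\,\partial_\mu h^{\mu\nu}$. In particular the model of~\cite{EMS} has a ghost for every profile with a zero mode. So does the model of~\cite{GPP} whenever its zero mode differs from the Randall-Sundrum one.

The second is a model that works. Let $\rho=u^2$ be smooth, positive and integrable, with $\rho(0)=1$, and assume that
\begin{equation}\label{conv}
\RR_{ab}\equiv(n+2)\,\rho^{\frac1{n+2}}\,\partial_a\partial_b\,\rho^{-\frac1{n+2}}\ \geq\ \Lambda^2\,\delta_{ab}
\end{equation}
for some $\Lambda>0$. We will show that the covariant action~(\ref{action}) has a flat solution whose tensor modes obey the equation of~\cite{EMS}, with $m^2=\nabla^2u/u$. Its spectrum consists of one massless graviton and of fields with positive kinetic terms and masses
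\begin{equation}\label{gaps}
\mu^2_{\rm spin\,2}\geq\frac23\,\Lambda^2\,,\qquad
\mu^2_{\rm spin\,1}\geq2\,\Lambda^2\,,\qquad
\mu^2_{\rm spin\,0}\geq\frac{2}{n+2}\,\Lambda^2\,.
\end{equation}
The graviton is kept massless by gauge invariance. There is no massless vector or scalar, and no mode with vanishing kinetic term. Condition~(\ref{conv}) covers the square-well profile of~\cite{EMS}, and for every $n$ it covers all $\rho=e^{-F}$ with $\partial_a\partial_bF\geq\Lambda^2\delta_{ab}$.

Some ingredients are known. For $n=1$ our model is a Weyl transform of a thick domain wall~\cite{DFGK,Gremm}, whose scalar stability was studied in~\cite{KKS}, and it includes the linear dilaton background~\cite{LD}. Tensor modes of conformally flat thick branes in any codimension were analyzed in~\cite{CEHS}. That work did not treat the other modes, and showed that one scalar field cannot source these backgrounds for $n\geq2$. The identification of scalar fields with internal coordinates goes back to~\cite{sigma}. The matrix $\RR_{ab}$ is a Bakry-\'Emery tensor of negative effective dimension, whose relevance for spin-two masses was pointed out in~\cite{DT}, and the first bound in~(\ref{gaps}) is the known Lichnerowicz estimate for that case~\cite{neg}. To our knowledge, the necessary condition and the proof of stability and of a gap in all sectors for $n\geq2$ are new.

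Section II derives the necessary condition. Section III presents the covariant model, and section IV reduces it to four dimensions and couples it to matter. Section V proves that the scalars are stable and massive. Section VI treats explicit profiles, and exhibits growing solutions for both examples of~\cite{EMS}. We conclude in section VII.

\section{Perturbations around flat space and positivity of the energy}

We use coordinates $x^A=(x^\mu,y^a)$ and mostly plus signature, and write $w$ for $y$ when $n=1$. The symbol $\Box$ is the four-dimensional d'Alembertian, and $\nabla^2=\partial_a\partial_a$. Actions are $\frac12M_*^{n+2}\int\LL$, and Lagrangians are equated up to total derivatives. The quadratic Einstein Lagrangian is
\begin{equation}\label{LE}
\LL_E(h)=-\tfrac14\partial_Ch_{AB}\partial^Ch^{AB}+\tfrac12\partial_Ch_{AB}\partial^Ah^{CB}-\tfrac12\partial^Ah_{AB}\partial^Bh+\tfrac14\partial_Ah\,\partial^Ah\,.
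\end{equation}
We add any quadratic terms with at most one derivative and $y$-dependent coefficients that respect four-dimensional Poincar\'e invariance. We also allow any number of extra fields that are four-dimensional scalars, with arbitrary quadratic couplings.

Modes of helicity $\pm1$ and $\pm2$ have $h^\mu{}_\mu=h_{ab}=\partial^\mu h_{\mu a}=0$ and do not mix with scalars. For them the most general Lagrangian is
\begin{equation}\label{gen}
\LL=\LL_E-\tfrac14m^2(y)\,h_{\mu\nu}h^{\mu\nu}+W_a(y)\,h_{\nu a}\,\partial_\mu h^{\mu\nu}-\tfrac12h_{\mu a}\,\mathcal C_{ab}\,h^\mu{}_b\,,
\end{equation}
where $\mathcal C$ is a differential operator in $y$ of at most first order. A term $h^{\mu\nu}\partial_ah_{\mu\nu}$ has been absorbed in $m^2$, and the Levi-Civita tensor gives no invariant at this order. The model of~\cite{EMS} has $n=1$, $W=0$ and $\mathcal C=m^2$. We define
\begin{equation}
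Q_a=\partial_a-W_a\,,\qquad U=m^2-\partial_aW_a-W_aW_a\,,
\end{equation}
and take $W$ locally Lipschitz, $U$ piecewise continuous and the coefficients of $\mathcal C$ locally bounded.

\subsection{Tensors}

The squared masses of the helicity-two modes form the spectrum of
\begin{equation}\label{schr}
-\nabla^2+m^2=Q_a^\dagger Q_a+U\,.
\end{equation}
A localized massless graviton is a square-integrable zero mode $u$ of this operator.

\subsection{Vectors}

Let the fields depend on $t$, $z=x^3$ and $y$. One helicity-one polarization is described by $V_t=h_{01}$, $V_z=h_{31}$ and $V_a=h_{a1}$. On these fields $\LL_E$ is the Maxwell Lagrangian, and completing the squares in~(\ref{gen}) gives
\begin{align}
2\LL&=(\dot V_z-\partial_zV_t)^2+(\dot V_a-Q_aV_t)^2+UV_t^2-\mathcal G\,,\label{Lvec}\\
\mathcal G&=(\partial_zV_a-Q_aV_z)^2+\tfrac12(\partial_aV_b-\partial_bV_a)^2+UV_z^2+V_a\mathcal C_{ab}V_b\,.\nonumber
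\end{align}
The equation for $V_t$ is the constraint
\begin{equation}\label{gauss}
\partial_z(\dot V_z-\partial_zV_t)-Q_a^\dagger(\dot V_a-Q_aV_t)+UV_t=0\,.
\end{equation}
When it holds, the energy per unit brane volume is, in units of $M_*^{n+2}/2$,
\begin{equation}\label{energy}
E=\frac12\int d^ny\ \overline{(\dot V_z-\partial_zV_t)^2+(\dot V_a-Q_aV_t)^2+UV_t^2+\mathcal G}\,,
\end{equation}
where the bar is the average over $z$.

Suppose that $U<0$ on an open set, and let $v(y)$ be smooth and supported there. Consider the initial data
\begin{equation}\label{data}
V_t=\dot V_z=\dot V_a=0\,,\qquad V_z=\partial_z\xi\,,\qquad V_a=Q_a\xi\,,\qquad \xi=v(y)\cos kz\,.
\end{equation}
They satisfy~(\ref{gauss}). No further constraint arises where $U\neq0$, since there $V_t$ is auxiliary, like the time component of a Proca field. The first square in $\mathcal G$ vanishes, so
\begin{equation}\label{neg}
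E=\frac{k^2}{4}\int d^ny\,U v^2+E_0[v]\,,
\end{equation}
with $E_0$ independent of $k$. For large $k$ the energy is negative, and it is unbounded below. Positive energy therefore requires $U\geq0$.

Now let $u$ be a zero mode. Take smooth cutoffs $\eta_L$, equal to one for $|y|<L$, vanishing for $|y|>2L$, and with $|\nabla\eta_L|\leq2/L$. Equation~(\ref{schr}) gives
\begin{equation}
\int d^ny\left[\,|Q(\eta_Lu)|^2+U\eta_L^2u^2\right]=\int d^ny\,|\nabla\eta_L|^2u^2\ \longrightarrow\ 0\qquad(L\to\infty)\,.
\end{equation}
Both terms on the left are non-negative, so $Q_au=0$ and $Uu^2=0$. The first equation implies that $u$ has no zeros, and we may take it positive. We conclude that \emph{non-negative energy and a localized massless graviton require}
\begin{equation}\label{nec}
W_a=\partial_a\ln u\,,\qquad m^2=\partial_aW_a+W_aW_a\,.
\end{equation}

\subsection{Mass terms without mixing}

If $W=0$, eq.~(\ref{nec}) makes $u$ constant, and hence not normalizable. No mass profile can therefore localize a massless graviton with positive energy, whatever scalars are added. That a constant negative $m^2$ gives a ghost is well known~\cite{AGS}. It was argued in~\cite{EMS} that a narrow region of negative $m^2$ is harmless. Equation~(\ref{neg}) shows why this fails: narrowness only increases $E_0$, and momentum along the brane overcomes it.

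The argument extends to $\delta$-function terms in $U$ on a line or an orbifold. If such a term has a negative coefficient, we take $v$ narrow, with $Qv=0$ very close to the brane. Then $V_w$ vanishes near the brane and $\int Uv^2<0$. In conformal coordinates with warp factor $a(w)$, and after canonical normalization, the model of~\cite{GPP} has the form~(\ref{gen}) with $W=\frac32a'/a$, and $U$ consists of the added bulk and brane masses. Hence only the Randall-Sundrum wave function $u=a^{3/2}$ is compatible with positive energy.

Detuning the profile does not help either. For $W=0$ positivity requires $m^2\geq0$, and we can use an argument of Payne, P\'olya and Weinberger~\cite{PPW}. Let $u$ be an isolated, normalized lowest mode of mass $\mu_0$, and let $\mu_1$ be the bottom of the remaining spectrum. Choose the origin so that $y^au$ is orthogonal to $u$. Using these as trial functions gives $(\mu_1^2-\mu_0^2)\int y^2u^2\leq n$. The uncertainty relation gives $n^2/4\leq\int y^2u^2\int|\nabla u|^2\leq\mu_0^2\int y^2u^2$. Thus
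\begin{equation}
\mu_1^2\leq\left(1+4/n\right)\mu_0^2\,,
\end{equation}
and the lightest graviton cannot be separated from the others.

\section{A covariant model and its perturbations}

\subsection{Action and background}

We introduce $n$ scalar fields $\chi^a$ and consider
\begin{equation}\label{action}
S=\frac{M_*^{n+2}}{2}\int d^{4+n}x\,\sqrt{-G}\,\Big[\rho(\chi)\,R+\rho_{,ab}(\chi)\left(G^{AB}\partial_A\chi^a\partial_B\chi^b+\delta^{ab}\right)\Big]\,.
\end{equation}
Brane matter couples to $G_{AB}$. With $X^{ab}=G^{AB}\partial_A\chi^a\partial_B\chi^b$, the metric equation is
\begin{equation}
\rho\left(R_{AB}-\tfrac12G_{AB}R\right)-\nabla_A\nabla_B\rho+G_{AB}\nabla^C\nabla_C\rho+\rho_{,ab}\,\partial_A\chi^a\partial_B\chi^b-\tfrac12G_{AB}\,\rho_{,ab}\left(X^{ab}+\delta^{ab}\right)=0\,.
\end{equation}
It is solved by
\begin{equation}
\chi^a=y^a\,,\qquad ds^2=g_{\mu\nu}(x)\,dx^\mu dx^\nu+dy^ady^a
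\end{equation}
for every Ricci-flat $g_{\mu\nu}$, because the last four terms cancel in pairs. The scalar equations follow from the Bianchi identity, since $\partial_A\chi^a$ has rank $n$. In particular, Minkowski space is an exact solution.

Set $\ell_a=\partial_a\ln\rho$, so that
\begin{equation}
\RR_{ab}=-\partial_a\ell_b+\frac{\ell_a\ell_b}{n+2}\,.
\end{equation}
In terms of $\tilde G_{AB}=\rho^{2/(n+2)}G_{AB}$ the Lagrangian is
\begin{equation}\label{einstein}
\sqrt{-\tilde G}\,\Big[\tilde R-\RR_{ab}(\chi)\,\tilde G^{AB}\partial_A\chi^a\partial_B\chi^b+\rho^{-\frac{n+4}{n+2}}\rho_{,aa}\Big]\,.
\end{equation}
Under~(\ref{conv}) this is Einstein gravity coupled to a sigma model with positive target metric. If instead $\RR_{ab}$ has a negative eigenvalue, one scalar has the wrong kinetic sign, so convexity cannot be dropped for this action.

\subsection{The quadratic Lagrangian}

We fix the gauge $\chi^a=y^a$ and write $G_{AB}=\eta_{AB}+H_{AB}$. Recall that $\sqrt{-G}R$ is the sum of a term quadratic in the connection, which starts with $\LL_E(H)$, and of $\partial_AZ^A$, where
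$Z^A=\sqrt{-G}\,G^{AB}G^{CD}(\partial_CG_{BD}-\partial_BG_{CD})$.
At second order, integration by parts gives
\begin{equation}
-\rho_{,A}Z^A=-\tfrac12\rho_{,A}H^{AB}\partial_BH+\rho_{,AB}\left(\tfrac12HH^{AB}-H^{AC}H_C{}^B\right)+\nabla^2\rho\left(\tfrac12H_{AB}H^{AB}-\tfrac14H^2\right).
\end{equation}
The last two terms cancel against the expansion of $\sqrt{-G}\,\rho_{,ab}(G^{ab}+\delta^{ab})$. We are left with
\begin{equation}\label{L2}
\LL=\rho\,\LL_E(H)-\tfrac12\rho_{,A}H^{AB}\partial_BH\,.
\end{equation}

To decompose it we use the product $\langle\cdot,\cdot\rangle=\int d^ny\,\rho\,(\cdot)(\cdot)$, with all internal indices contracted, and its norm $\|\cdot\|$. For a function $f$, a one-form $X_a$ and a tensor $e_{ab}$ we define
\begin{equation}
(df)_a=\partial_af\,,\quad (dX)_{ab}=\partial_aX_b-\partial_bX_a\,,\quad
d^\dagger X=-\rho^{-1}\partial_a(\rho X_a)\,,\quad (d^\dagger e)_b=-\rho^{-1}\partial_a(\rho\,e_{ab})\,.
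\end{equation}
Note that $\langle X,d^\dagger dX\rangle=\frac12\|dX\|^2$. We also set
\begin{equation}
B_{\mu a}=H_{\mu a}\,,\quad\varphi_{ab}=H_{ab}\,,\quad\tau=\varphi_{aa}\,,\quad
K_{a\mu\nu}=\partial_aH_{\mu\nu}-\partial_\mu B_{\nu a}-\partial_\nu B_{\mu a}\,,\quad J=-d^\dagger\varphi-d\tau\,.
\end{equation}
Separating the indices in~(\ref{L2}), we find
\begin{align}\label{split}
\rho^{-1}\LL={}&\LL_4(H)-\tfrac14\left(K_{a\mu\nu}K_a{}^{\mu\nu}-K_aK_a\right)-\tfrac14(dB_\mu)_{ab}(dB^\mu)_{ab}+\tfrac12\tau R_L(H)-\tfrac12K_aJ_a\nonumber\\
&+\tfrac14\left(\varphi_{ab}\Box\varphi_{ab}-\tau\Box\tau\right)-\tfrac12\mathcal E-\tfrac12J_a\partial_a\tau-\tfrac14\partial_a\tau\,\partial_a\tau\,.
\end{align}
Here $\LL_4$ is the four-dimensional version of~(\ref{LE}), $K_a=K_a{}^\mu{}_\mu$, and
\begin{equation}
R_L(H)=\partial^\mu\partial^\nu H_{\mu\nu}-\Box H^\mu{}_\mu\,,\qquad
\mathcal E=\tfrac12\partial_c\varphi_{ab}\,\partial_c\varphi_{ab}-\partial_c\varphi_{ab}\,\partial_a\varphi_{cb}\,.
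\end{equation}
This Lagrangian is invariant under $\delta H_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$, $\delta B_{\mu a}=\partial_a\xi_\mu$. In terms of $h_{AB}=uH_{AB}$ it belongs to the class of section II, with $W_a=\partial_a\ln u$ and $U=0$.

\subsection{Tensor and vector masses}

Let $\Delta=d^\dagger d$ on functions and $\Delta_1=dd^\dagger+d^\dagger d$ on one-forms. Then $u\Delta u^{-1}=-\nabla^2+m^2$ with $m^2=\nabla^2u/u$. Since $\mathbb R^n$ is complete, both operators are essentially self-adjoint on smooth fields of compact support~\cite{Chernoff}. It is therefore enough to prove inequalities for such fields.

Two integrations by parts give the Bochner identity
\begin{equation}\label{bochner}
\int d^ny\,\rho\;\partial_aX_b\,\partial_bX_a=\|d^\dagger X\|^2+\int d^ny\,\rho\;\partial_a\ell_b\,X_aX_b\,.
\end{equation}
We introduce
\begin{equation}
\MM=3\,dd^\dagger+d^\dagger d\,,\qquad N(\varphi)=\tfrac12\|\varphi\|^2+\tfrac14\|{\rm tr}\,\varphi\|^2\,,\qquad
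\Sigma_{ab}(X)=\tfrac12(\partial_aX_b+\partial_bX_a)+\frac{\ell\cdot X}{n+2}\,\delta_{ab}\,.
\end{equation}
At each point one has
\begin{equation}
2\Sigma_{ab}\Sigma_{ab}+(\Sigma_{aa})^2=\tfrac12(dX)_{ab}(dX)_{ab}+2\,\partial_aX_b\,\partial_bX_a+(d^\dagger X)^2-\frac{2(\ell\cdot X)^2}{n+2}\,.
\end{equation}
Integrating and using~(\ref{bochner}), we obtain
\begin{equation}\label{key}
\langle X,\MM X\rangle=4N(\Sigma(X))+2\langle X,\RR X\rangle\ \geq\ 2\Lambda^2\|X\|^2\,.
\end{equation}

For $X=df$ this says that $3\|\Delta f\|^2\geq2\Lambda^2\langle f,\Delta f\rangle$. Hence $\Delta\geq\frac23\Lambda^2$ on functions orthogonal to the constants, which form its kernel. It follows that every square-integrable one-form splits uniquely as $df+X^\perp$, with $f$ of zero mean and $d^\dagger X^\perp=0$. On the forms $X^\perp$ we have $\Delta_1=\MM\geq2\Lambda^2$. For $n=1$ there are no such forms.

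\section{The 4$D$ effective action}

\subsection{The free action}

We use the Hodge decomposition, as was done for unwarped compactifications in~\cite{HLZ}. The gauge symmetry removes the gradient part of $B_\mu$, so we set $d^\dagger B_\mu=0$. We write
\begin{equation}
J=d\sigma+J^\perp\,,
\end{equation}
with $\sigma$ of zero mean, and we denote by $\bar\tau(x)$ the mean of $\tau$ with weight $\rho$. The fields $H_{\mu\nu}$ and $B_\mu$ now couple only to $\varphi$.

Substitute $H_{\mu\nu}=\gamma_{\mu\nu}+\alpha\,\eta_{\mu\nu}+\partial_\mu\partial_\nu\pi$. Neither $\LL_4$ nor $R_L$ depends on $\pi$, and
\begin{equation}
\LL_4(\gamma+\alpha\eta)=\LL_4(\gamma)+\alpha R_L(\gamma)-\tfrac32\alpha\Box\alpha\,,\qquad R_L(\alpha\eta)=-3\Box\alpha\,.
\end{equation}
The terms of $\int d^ny\,\LL$ that contain $H_{\mu\nu}$ become
\begin{equation}\label{shift}
L_2+\tfrac12\langle2\alpha+\tau-\Delta\pi,R_L(\gamma)\rangle+\tfrac12\langle\gamma+\Box\pi,\Delta(3\alpha-\sigma)\rangle-\tfrac32\langle\alpha+\tau,\Box\alpha\rangle+\langle\alpha,\Delta(3\alpha-2\sigma)\rangle\,,
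\end{equation}
where $\gamma=\gamma^\mu{}_\mu$ and
\begin{equation}\label{spin2}
L_2=\int d^ny\,\rho\,\LL_4(\gamma)-\tfrac14\left(\langle\gamma_{\mu\nu},\Delta\gamma^{\mu\nu}\rangle-\langle\gamma,\Delta\gamma\rangle\right).
\end{equation}
The second and third terms of~(\ref{shift}) vanish if we choose
\begin{equation}
\alpha=\tfrac13\sigma-\tfrac12\bar\tau\,,\qquad\Delta\pi=2\alpha+\tau\,.
\end{equation}
The equation for $\pi$ is solvable because $2\alpha+\tau$ has zero mean. The last term of~(\ref{shift}) then equals $-\frac13\|d\sigma\|^2$.

The vector couples through $\langle\partial^\mu B_\mu,J^\perp\rangle$. The shift $B_\mu=v_\mu-\partial_\mu\Delta_1^{-1}J^\perp$ removes this coupling. It leaves $\frac12\langle\partial_\mu J^\perp,\Delta_1^{-1}\partial^\mu J^\perp\rangle$ and
\begin{equation}\label{spin1}
L_1=-\tfrac14\langle v_{\mu\nu},v^{\mu\nu}\rangle-\tfrac12\langle v_\mu,\Delta_1v^\mu\rangle\,,\qquad v_{\mu\nu}=\partial_\mu v_\nu-\partial_\nu v_\mu\,.
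\end{equation}

Both shifts depend only on $\varphi$, so they are invertible. No field equation and no inverse of $\Box$ has been used, so massless modes need no separate treatment. The result is
\begin{equation}\label{eff}
\int d^ny\,\LL=L_2+L_1-\tfrac12\KK(\partial_\mu\varphi,\partial^\mu\varphi)-\tfrac12\PP(\varphi)\,,
\end{equation}
with the quadratic forms
\begin{align}
\KK(\varphi)&=N(\varphi)-\tfrac34\|2\alpha+\tau\|^2-\langle J^\perp,\Delta_1^{-1}J^\perp\rangle\,,\label{K}\\
\PP(\varphi)&=\int d^ny\,\rho\,\mathcal E+\tfrac12\|d(\sigma+\tau)\|^2+\tfrac16\|d\sigma\|^2\,.\label{P}
\end{align}

Expand~(\ref{spin2}) in the modes of $\Delta$. The constant mode has the linearized Einstein action, with
\begin{equation}\label{M4}
M_4^2=M_*^{n+2}\int d^ny\,\rho\,.
\end{equation}
It is protected by the remaining gauge symmetry $\xi_\mu=\xi_\mu(x)$. The other modes are Fierz-Pauli fields with $\mu^2\geq\frac23\Lambda^2$, and~(\ref{spin1}) describes Proca fields with $\mu^2\geq2\Lambda^2$. All have kinetic terms of the standard sign. In section V we prove that for every $\varphi\neq0$
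\begin{equation}\label{ineq}
0<\KK(\varphi)\leq\frac{n+2}{4}\,\|\varphi\|^2\,,\qquad\PP(\varphi)\geq\frac{\Lambda^2}{2}\,\|\varphi\|^2\,.
\end{equation}
Thus the scalars have positive energy and $\mu^2\geq\mu_*^2\equiv2\Lambda^2/(n+2)$, which completes~(\ref{gaps}).

\subsection{Coupling to matter}

Take a conserved source $T^{\mu\nu}(x)\,\mathcal T(y)$, where $\mathcal T$ is bounded, has compact support and integrates to one. The field $\pi$ drops out of the interaction, and
\begin{equation}
S_{\rm int}=\frac12\int d^4x\,d^ny\;\mathcal T\,H_{\mu\nu}T^{\mu\nu}=\frac12\int d^4x\,d^ny\;\mathcal T\left(\gamma_{\mu\nu}T^{\mu\nu}+\alpha\,T\right).
\end{equation}
The vectors are not sourced, and the coupling of the zero mode is independent of $\mathcal T$.

Since $\KK\geq0$, eq.~(\ref{K}) bounds $\|\alpha\|$ by a multiple of $\|\varphi\|$. The scalar source is therefore a bounded functional in the scalar product defined by $\PP$. In that product $\KK$ is an operator with spectrum in $[0,\mu_*^{-2}]$. By the spectral theorem, integrating out all fields gives, up to contact terms,
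\begin{equation}\label{amp}
S_{\rm eff}=\frac{1}{2M_4^2}\int\frac{d^4p}{(2\pi)^4}\left[\frac{T^*_{\mu\nu}T^{\mu\nu}-\frac12|T|^2}{p^2}
+\int d\nu_2(\mu)\,\frac{T^*_{\mu\nu}T^{\mu\nu}-\frac13|T|^2}{p^2+\mu^2}
+\int d\nu_0(\mu)\,\frac{|T|^2}{p^2+\mu^2}\right].
\end{equation}
The measures $\nu_2$ and $\nu_0$ are positive and supported on $\mu\geq\mu_*$, and $\int d\nu_2$ and $\int d\nu_0/\mu^2$ are finite. The massless pole has the tensor structure of general relativity. Newton's law and the bending of light therefore take their usual form, with $8\pi G_N=M_4^{-2}$ and relative corrections that decay exponentially at distances beyond $1/\mu_*$.

\section{Massive scalar modes}

Neither~(\ref{K}) nor~(\ref{P}) is manifestly positive. We rewrite each of them in terms of squares, for $\varphi$ smooth and of compact support.

\subsection{The kinetic term}

The upper bound in~(\ref{ineq}) follows from $\KK\leq N$ and $\tau^2\leq n\,\varphi_{ab}\varphi_{ab}$. For the lower bound define
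\begin{equation}
I=-d^\dagger\varphi+\tfrac12d\tau=\tfrac32\,d(2\alpha+\tau)+J^\perp\,.
\end{equation}
The two negative terms in~(\ref{K}) add up to $-\langle I,\MM^{-1}I\rangle$. Hence
\begin{equation}
\KK(\varphi)=\inf_X\Big[N(\varphi)+2\langle X,I\rangle+\langle X,\MM X\rangle\Big]\,,
\end{equation}
where $X$ can be taken smooth and of compact support. An integration by parts shows that $\langle X,I\rangle=-2N(\Sigma(X),\varphi)$, with $N(\cdot,\cdot)$ the bilinear form associated with $N$. Using~(\ref{key}) we get
\begin{equation}
\KK(\varphi)=\inf_X\Big[N\big(\varphi-2\Sigma(X)\big)+2\langle X,\RR X\rangle\Big]\ \geq\ 0\,.
\end{equation}
If the infimum is zero, a minimizing sequence has $X\to0$ and $2\Sigma(X)\to\varphi$ in norm. The first limit implies $\Sigma(X)\to0$ as a distribution, so $\varphi=0$. No scalar has a vanishing kinetic term.

\subsection{The mass term}

We add an antisymmetric part to $\varphi$. This amounts to choosing a frame, in the spirit of Nester's approach to the positivity of gravitational energy~\cite{Nester}. For a smooth one-form $Y$ of compact support, set
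\begin{equation}
e=\varphi+\theta\,,\qquad\theta=dY\,,\qquad\Omega_{abc}=\partial_be_{ac}-\partial_ce_{ab}\,,\qquad\omega_c=\Omega_{aac}=\partial_ae_{ac}-\partial_c\tau\,.
\end{equation}
Expanding in $\varphi$ and $\theta$, the cross terms cancel and
\begin{equation}
\tfrac14\Omega_{abc}\Omega_{abc}-\tfrac12\partial_be_{ac}\,\partial_ae_{bc}=\mathcal E+\left(\tfrac12\partial_b\theta_{ac}\,\partial_b\theta_{ac}-\partial_b\theta_{ac}\,\partial_c\theta_{ab}\right).
\end{equation}
The bracket vanishes, as one sees by squaring the identity $\partial_b\theta_{ac}-\partial_c\theta_{ab}=\partial_a\theta_{bc}$. We now apply~(\ref{bochner}) to $X_a=e_{ac}$ for each $c$, and find
\begin{equation}\label{frame}
\int d^ny\,\rho\,\mathcal E+\tfrac12\|d^\dagger e\|^2=\tfrac14\|\Omega\|^2-\tfrac12\int d^ny\,\rho\;\partial_a\ell_b\,e_{ac}e_{bc}\,.
\end{equation}

Let $\epsilon=J^\perp-d^\dagger dY$, which is orthogonal to all gradients, and let $s_c=\ell_ae_{ac}$. From the definitions,
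\begin{equation}
-d^\dagger e=d(\sigma+\tau)+\epsilon\,,\qquad\omega+s=d\sigma+\epsilon\,.
\end{equation}
Combining these relations with~(\ref{P}) and~(\ref{frame}) gives the exact identity
\begin{equation}\label{sos}
\PP(\varphi)+\tfrac23\|\epsilon\|^2=\tfrac14\|\Omega\|^2+\tfrac16\|\omega+s\|^2-\tfrac12\int d^ny\,\rho\;\partial_a\ell_b\,e_{ac}e_{bc}\,.
\end{equation}

Each $\omega_c$ is a sum of $n-1$ components of $\Omega$, and each of these occurs twice in $|\Omega|^2$. So $|\omega|^2\leq\frac{n-1}{2}|\Omega|^2$ at every point. The triangle and Cauchy-Schwarz inequalities then give
\begin{equation}
|s|^2\leq\big(|\omega|+|\omega+s|\big)^2\leq\big(2(n-1)+6\big)\left(\tfrac14|\Omega|^2+\tfrac16|\omega+s|^2\right).
\end{equation}
The first factor is $2(n+2)$, which is the coefficient needed to rebuild $\RR_{ab}$ in~(\ref{sos}):
\begin{equation}
\PP(\varphi)+\tfrac23\|\epsilon\|^2\ \geq\ \tfrac12\int d^ny\,\rho\;\RR_{ab}\,e_{ac}e_{bc}\ \geq\ \tfrac12\Lambda^2\|e\|^2\ \geq\ \tfrac12\Lambda^2\|\varphi\|^2\,.
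\end{equation}

It remains to remove $\epsilon$. The operator $\Delta_1$ is invertible and essentially self-adjoint, so there are $Y_j$ of compact support with $\Delta_1Y_j\to J^\perp$. Projecting out the gradients gives $d^\dagger dY_j\to J^\perp$, that is $\epsilon\to0$. This proves~(\ref{ineq}).

\subsection{Profiles that are not convex}

Suppose that~(\ref{conv}) fails but that $\Delta$ has a gap. We can add $\lambda_{ab}(X^{ab}-\delta^{ab})$ to the bracket in~(\ref{action}), with Lagrange multipliers $\lambda_{ab}$ that vanish on the background. For $n=1$ this is a mimetic brane~\cite{mim}. The multipliers set $\varphi_{ab}=0$, and~(\ref{split}) reduces to $L_2+L_1$, which has non-negative energy because $\Delta$ and $\Delta_1$ are non-negative. The multipliers are scalars, so this theory is in the class of section II. Thus every smooth gapped profile that satisfies~(\ref{nec}) occurs in some ghost-free theory of that class.

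\section{Exactly solvable profiles and the four-dimensional Planck mass}

\subsection{The square well}

The main example of~\cite{EMS} has $m^2=-m_1^2$ for $|w|<w_0$ and $m^2=m_0^2$ outside, with $m_0=m_1\tan(m_1w_0)$. We consider a narrow well, $m_1w_0<\pi/4$, so that $\beta\equiv m_0^2/m_1^2<1$.

Without the mixing term the instability can be displayed explicitly. Take $z$-independent fields in~(\ref{Lvec}), with $W=0$ and $U=\mathcal C=m^2$, and set $f=\dot V_w-V_t'$. The equations are $f'=-m^2V_t$ and $\dot f=-m^2V_w$. For $f\propto e^{-i\mu t}$ they give
\begin{equation}
m^2\left(f'/m^2\right)'+(\mu^2-m^2)f=0\,,
\end{equation}
with $f$ and $f'/m^2$ continuous. This is the vector equation of~\cite{EMS}, where only real $\mu^2$ were considered. Its weight $1/m^2$ changes sign, so $\mu^2$ need not be real. An odd solution is $\sin qw$ inside and decays as $e^{-\kappa|w|}$ outside, provided that
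\begin{equation}
\tan(qw_0)=\beta\,\frac q\kappa\,,\qquad q^2=\mu^2+m_1^2\,,\qquad\kappa^2=m_0^2-\mu^2\,,\qquad{\rm Re}\,\kappa>0\,.
\end{equation}
Put $qw_0=j\pi+\zeta$ and take the branch $\kappa=-iq\,[1+O(j^{-2})]$. The condition becomes $\tan\zeta=i\beta+O(j^{-2})$, uniformly near the simple root $\zeta=i\,{\rm artanh}\,\beta$. By Hurwitz's theorem there is a solution for every large integer $j$, and
\begin{equation}
\mu_j=\frac{j\pi}{w_0}+i\,\Gamma+O(j^{-1})\,,\qquad{\rm Re}\,\kappa_j\to\Gamma\,,\qquad\Gamma=\frac{{\rm artanh}\,\beta}{w_0}>m_0\,.
\end{equation}
The model therefore has infinitely many normalizable modes that grow at a rate larger than its mass gap.

In the covariant model the same well corresponds to $\rho=\cos^2(m_1w)$ inside, continued by $e^{-2m_0|w|}$ outside. For $n=1$ our quadratic analysis needs only that $\ell$ be Lipschitz, which holds here. We have $\RR\geq2m_1^2$ inside and $\RR=\frac43m_0^2$ outside, so~(\ref{conv}) holds with $\Lambda^2=\frac43m_0^2$. The tensor spectrum is that of~\cite{EMS}, there are no vectors, and
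\begin{equation}
\mu^2_{\rm spin\,0}\geq\tfrac89\,m_0^2\,,\qquad M_4^2=M_*^3\left(w_0+\frac1{m_0}\right).
\end{equation}

\subsection{The $\delta$-like profile}

As $w_0\to0$ the complex modes become infinitely heavy, but the mass-only model still has a ghost at low energy. Now $U=m_0^2-2m_0\delta(w)$ and $\mathcal C=m_0^2$, with $V_w$ odd. Off the brane each component obeys $(\Box+\partial_w^2-m_0^2)V=0$, and $-\dot V_t+\partial_zV_z+V_w'=0$. At $w=0^+$ the junction conditions are
\begin{equation}
V_t'-\dot V_w=-m_0V_t\,,\qquad V_z'-\partial_zV_w=-m_0V_z\,.
\end{equation}
With $\Theta=e^{ik(z-t)-m_0|w|}$, all these equations are solved by
\begin{equation}
V_w={\rm sign}(w)\,\Theta\,,\qquad V_z=-V_t=\left(m_0t+ik|w|+ic\right)\Theta
\end{equation}
for any real $c$. The term proportional to $c$ is the massless vector of~\cite{EMS}. Its kinetic term vanishes because it is one half of a dipole, whose other half grows linearly in time. For the real part of this solution, eq.~(\ref{energy}) gives
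\begin{equation}
E=\frac{m_0^2+k^2}{2m_0}+k\,c\,,
\end{equation}
which is unbounded below for every $k\neq0$. The massless vector is thus a dipole ghost already in the linear theory.

In the covariant model the limit is the linear dilaton, $\rho=e^{-2m_0|w|}$. It reproduces the relation $M_4^2=M_*^3/m_0$ of~\cite{EMS}. As a check, our scalar bound $\frac89m_0^2$ equals the radion mass of the compact linear dilaton model~\cite{CG}.

\subsection{A Gaussian profile in any codimension}

For $\rho=e^{-\Lambda^2y^2/2}$ we have
\begin{equation}
m^2(y)=\frac{\Lambda^4y^2}{4}-\frac{n\Lambda^2}{2}\,,\qquad\RR_{ab}=\Lambda^2\delta_{ab}+\frac{\Lambda^4y_ay_b}{n+2}\,,\qquad M_4^2=M_*^{n+2}\left(\frac{2\pi}{\Lambda^2}\right)^{n/2}.
\end{equation}
Condition~(\ref{conv}) holds for every $n$. The spin-two masses are those of an oscillator, $\mu^2=j\Lambda^2$ with $j=0,1,2,\dots$. On one-forms $\Delta_1=\Delta+\Lambda^2$, component by component. For $n\geq2$ the generators of rotations in $y$ give vectors with $\mu^2=2\Lambda^2$, which saturate the second bound in~(\ref{gaps}).

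\section{Conclusions and discussion}

A position-dependent mass does not by itself localize gravity consistently. Positive energy forces it to combine with a mixing term into the derivative $\partial_a-\partial_a\ln u$, so that it acts as a position-dependent Planck mass. The action~(\ref{action}) realizes this structure covariantly in any number of flat, infinite extra dimensions. For every profile obeying~(\ref{conv}) it gives a protected massless graviton, a gap in all sectors, no ghosts, and linearized general relativity at long distances. For $n=1$ it keeps the tensor spectrum of~\cite{EMS} and removes the massless vector.

These results have limits. The flat metric is the one seen by matter, and the scalar potential in~(\ref{action}) is chosen to make it exactly flat. In the Einstein frame the bulk of our examples ends on a singularity at finite distance, as is usual for walls with a gap~\cite{Gremm}. This requires no boundary condition at the linear level, but the gravitational coupling grows away from the brane, and we have not studied nonlinear stability. The necessary condition assumes a flat brane and no extra vector or tensor fields, so it does not apply to the de Sitter branes of~\cite{KS}.

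Two questions seem worth pursuing. One is whether the identity~(\ref{sos}) is the linearization of a positive energy theorem for~(\ref{action}). The other is the cosmology of the brane at Hubble rates of order $\Lambda$, for which~(\ref{action}) provides the complete field equations.

\end{document}
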